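\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\conc}{{}^{\frown}}
\newcommand{\cf}{\mathrm{cf}}

\title{The representability problem for\\ prime spectra is $\Sigma^1_2$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logical complexity of the problem, raised by Gr\"atzer and by Kaplansky, of recognizing the posets of prime ideals of distributive lattices and commutative rings (equivalently, the posets of points of coherent toposes), and of Esakia's analogous problem for Heyting algebras. In every infinite cardinality $\kappa$ such that $2^{<\kappa}=\kappa$, and in particular for countable posets, both classes are complete $\Sigma^1_2$. This holds already in Krull dimension one, and Esakia's problem remains complete for posets which are known to be spectra of rings. It follows, in ZFC, that neither class can be characterized by a $\Pi^1_2$ sentence, even with a matrix in $L_{\infty\infty}$. The tautological criterion, that a suitable compact topology should exist, is therefore of optimal complexity. We also describe a poset of cardinality $\aleph_1$ which is a prime spectrum if and only if the continuum hypothesis holds.
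\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine how difficult it is to recognize the partially ordered sets which occur on the geometric side of Stone duality. A poset is called \emph{spectral} if it is isomorphic to the poset of prime filters of a bounded distributive lattice, and \emph{Esakia representable} if the lattice can be taken to be a Heyting algebra. The problem of describing the spectral posets in terms of their order was raised by Gr\"atzer \cite[Problem 34]{Gr}. By Hochster's theorem \cite{Ho}, it is the same as Kaplansky's problem \cite[pp.~5--7]{Ka} of describing the posets of prime ideals of commutative rings. The corresponding question for Heyting algebras was asked by Esakia in 1985 \cite[Appendix A.5]{Es}.

These problems have a natural place in Caramello's topos-theoretic treatment of Stone-type dualities \cite{OC}. There, a distributive lattice is replaced by its topos of coherent sheaves, and its duals are read off from invariants of the topos: first the locale of subterminals, then the space of points. At both stages the objects which arise have an intrinsic characterization (sections 3.3 and 4.2 of \cite{OC}). The specialization order on the points is a third invariant (section 2.1 of \cite{OC}), and the representability problem asks for a characterization at this third stage.

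Joyal \cite{Jo} and Speed \cite{Sp} showed that the spectral posets are the inverse limits of finite posets, and by Priestley duality \cite{Pr} they are the posets which carry a compact topology of a certain kind. Both criteria assert the existence of additional structure, and the aim has always been to replace them by conditions on the order itself. Kaplansky observed that in a spectral poset every non-empty chain has a supremum and an infimum, and every non-trivial interval contains a covering pair. Lewis \cite{Le} proved that conditions of this kind suffice for forests, while Lewis and Ohm \cite{LO} showed that they do not suffice in general, even when a compactness condition is added. Fornasiere and Moraschini \cite{FM} solved Esakia's problem for root systems and for well-ordered forests; their paper gives a recent account of the general problems, which it records as open.

We prove that there is no criterion of lower logical complexity than the existence of the topology. That criterion has the form `there is a family of subsets such that every ultrafilter on it converges', so it is a $\Sigma^1_2$ sentence. Our main result (Theorem \ref{main}) states that, for every infinite cardinal $\kappa$ with $2^{<\kappa}=\kappa$, \emph{the spectral posets of cardinality $\kappa$ form a complete $\Sigma^1_2$ set, and so do the Esakia representable ones}. The hypothesis is satisfied by $\aleph_0$ and by all the other strong limit cardinals, and under the generalized continuum hypothesis by every infinite cardinal. The posets that we use have dimension one. We deduce (Corollary \ref{nochar}) that neither class is defined by any condition of the form `for all relations $R_i$ on the poset there exist relations $S_j$ such that $\varphi$', where $\varphi$ may contain arbitrarily long conjunctions and strings of quantifiers. Nor does any such condition single out the Esakia representable posets among the spectral ones. In this precise sense, the three problems have negative solutions.

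The use of completeness theorems to exclude characterizations is familiar in descriptive set theory; see \cite{Ke} and, for an instance at the level $\Sigma^1_2$, \cite{TV}. In the theory of spectra, the closest results known to us are those of Wehrung \cite{We}, who proved that the Stone duals of the spectra of abelian $\ell$-groups, and several similar classes, cannot be defined in any logic $L_{\infty\lambda}$. His results concern the dual lattices, which retain the topology, and his methods are different from ours.

The idea of the proof is as follows. A compact topology has to choose cluster points for sequences, and we arrange for these choices to encode the existential quantifier of a given $\Sigma^1_2$ statement. The order then transmits the choices to other sequences. If the universal part of the statement has a counterexample, these sequences force the space to have more points than the poset has elements.

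\subsection{An overview of the paper}

In section \ref{points} we recall the equivalent forms of the representability problem and establish the upper bound.

In section \ref{tests} we introduce \emph{tests}, which are lists of requirements of the form `if this propositional literal is true then this sequence converges to this point', and we encode an arbitrary family of tests in a one-dimensional poset.

In section \ref{trees} we build tests from trees and prove that tests can express every $\Sigma^1_2$ set.

In section \ref{complexity} we combine these results to obtain the main theorem, and we derive its consequences. We also show that for $\kappa=\aleph_1$ the hypothesis $2^{<\kappa}=\kappa$ is necessary.

The appendix contains proofs of three standard lemmas, in the form in which we use them. A reader interested only in countable posets may skip Lemma \ref{long} and the uncountable cases of the other proofs.

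\subsection{Terminology and notation}\label{notation}

We work in ZFC. A \emph{Stone topology} is a compact Hausdorff zero-dimensional topology. The one-point compactification of a topological sum of Stone spaces is a Stone space; the added point is understood to be isolated when the sum is already compact. We write $\up p$ and $\down U$ for the upper set generated by $p$ and the lower set generated by $U$. A poset has \emph{dimension one} if its longest chains have two elements.

Given a set $B$ of propositional variables, an \emph{assignment} is an element of $2^B$ and a \emph{literal} is a variable or its negation. The literal opposite to $\ell$ is denoted by $\neg\ell$. A \emph{clause} is a non-empty set of literals, read as their disjunction.

Let $\kappa$ be an infinite cardinal. The \emph{$\kappa$-formulas} are built from variables by negation and by disjunctions of at most $\kappa$ formulas. If $|B|\le\kappa$, a subset of $2^B$ is $\Sigma^1_1$ (resp.\ $\Sigma^1_2$) if it has the form
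\[
\{a \mid \exists x\ \varphi(a,x)\}\qquad(\text{resp. }\{a\mid \exists x\,\forall y\ \varphi(a,x,y)\}),
\]
where $\varphi$ is a $\kappa$-formula and $x,y$ range over the assignments to further sets of at most $\kappa$ variables. The complements of these sets are called $\Pi^1_1$ (resp.\ $\Pi^1_2$). The cardinal $\kappa$ will always be clear from the context. For $\kappa=\aleph_0$ these are the usual boldface projective classes \cite{Ke}.

We regard a binary relation on $\kappa$ as an element of $2^{\kappa\times\kappa}$. A map $2^\kappa\to 2^{\kappa\times\kappa}$ is \emph{coordinatewise} if each coordinate of its value depends on at most one coordinate of its argument. Such a map is continuous, and inverse images along it preserve the four classes above. A set of relations on $\kappa$ is \emph{complete $\Sigma^1_2$} if it is $\Sigma^1_2$ and every $\Sigma^1_2$ subset of $2^\kappa$ is its inverse image along a coordinatewise map.

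For a sequence $C=(C_\alpha)_{\alpha<\delta}$ of non-empty sets, where $\delta$ is a limit ordinal, we put
\[
\Seq(C)=\bigcup_{\beta<\delta}\ \prod_{\alpha<\beta}C_\alpha .
\]
A \emph{branch} of $C$ is an element $f$ of $\prod_{\alpha<\delta}C_\alpha$. A set $S\subseteq\Seq(C)$ \emph{has a branch} if, for some such $f$, it contains all the restrictions $f|\beta$ with $\beta<\delta$. We write $t\conc c$ for the extension of a sequence $t$ by one term $c$.

\section{Posets of points}\label{points}

In this section we collect the descriptions of spectral posets that we shall need.

\subsection{Spectra and coherent toposes}

Recall that a \emph{Priestley topology} on a poset $P$ is a compact topology such that, whenever $p\not\le q$, some clopen upper set contains $p$ and omits $q$. Such a topology is a Stone topology, and the order is closed in $P\times P$. It is an \emph{Esakia topology} if moreover $\down U$ is open for every open set $U$. By Esakia duality \cite{Es}, a poset is Esakia representable if and only if it carries an Esakia topology.

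\begin{proposition}\label{forms}
For a poset $P$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $P$ is spectral;
\item $P$ is isomorphic to the poset of prime ideals of a commutative ring with unit;
\item $P$ carries a Priestley topology;
\item $P$ is equivalent to the category of points of a coherent topos.
\end{enumerate}
\end{proposition}

\begin{proof}
The equivalence of the first three conditions is classical \cite{Ho,Pr}; note that (iii) is invariant under reversal of the order. If $D$ is a distributive lattice and $J$ is its coherent topology, the points of $\Sh(D,J)$ are the prime filters of $D$ (section 2.2 of \cite{OC}), so (i) implies (iv).

The converse is a standard compactness argument. Suppose that $P$ is equivalent to the category of set-based models of a coherent theory $\mathbb T$. Let $D$ be the lattice of coherent sentences modulo equivalence in these models. By compactness, every prime filter of $D$ is the set $F_M$ of sentences true in some model $M$. A homomorphism $M\to N$ gives $F_M\subseteq F_N$. Conversely, if $F_M\subseteq F_N$ then the positive diagram of $M$ is consistent with the elementary diagram of $N$, so $M$ maps to an elementary extension $N'$ of $N$. Since $\mathbb T$ has only a set of models up to isomorphism, every sort of $N$ is finite, and hence $N'=N$. Thus $P$ is isomorphic to the poset of prime filters of $D$.
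\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
An infinite poset $P$ is spectral if and only if there is a Boolean algebra $\mathcal B$ of subsets of $P$, with $|\mathcal B|\le |P|$, such that
\begin{enumerate}[(a)]
\item whenever $p\not\le q$, some upper set in $\mathcal B$ contains $p$ and omits $q$;
\item every ultrafilter of $\mathcal B$ has non-empty intersection.
\end{enumerate}
It is Esakia representable if and only if such a $\mathcal B$ can be chosen closed under $U\mapsto\down U$.
\end{proposition}

\begin{proof}
An algebra with these properties is a basis for a Priestley (resp.\ Esakia) topology. Conversely, given such a topology, choose one clopen upper set for each pair $p\not\le q$. These sets generate an algebra $\mathcal B$ of cardinality at most $|P|$. It separates the points, so by compactness it contains every clopen set. Finally, $\down U$ is closed for every closed set $U$, since the order is closed and $P$ is compact.
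\end{proof}

We may list the members of $\mathcal B$ as the sections of a binary relation $R$ on $P$, and describe an ultrafilter by the set $Z\subseteq P$ of indices of its members. So, among infinite posets, each of the two classes is defined by a sentence $\exists R\,\forall Z\ \varphi$ with $\varphi$ first-order. In particular, for every infinite $\kappa$, its members with underlying set $\kappa$ form a $\Sigma^1_2$ subset of $2^{\kappa\times\kappa}$.

\section{From convergence to order}\label{tests}

The purpose of this section is to reduce the construction of posets to the construction of convergence requirements on bare sets.

\subsection{Tests}

\begin{definition}
Let $B$ be a set of variables.
\begin{enumerate}[(a)]
\item A \emph{test} over $B$ is a pair $(Y,\Gamma)$, where $Y$ is a non-empty set and $\Gamma$ is a set of \emph{conditions} $(\ell,p,(p_n)_{n<\omega})$, each consisting of a literal $\ell$, a point $p\in Y$ and a sequence in $Y$. Its \emph{size} is $|Y|+|\Gamma|$.
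\item A condition is \emph{active} under $x\in 2^B$ if its literal is true under $x$.
\item The assignment $x$ \emph{passes} the test if $Y$ has a Stone topology in which $(p_n)$ converges to $p$ for every active condition.
\item The assignment $x$ \emph{fails} the test if $Y$ has no Stone topology in which $p$ belongs to the closure of $\{p_n\mid n<\omega\}$ for every active condition.
\end{enumerate}
\end{definition}

An assignment cannot both pass and fail a test, but it may do neither.

\begin{definition}
Let $\kappa$ be an infinite cardinal and $|B|\le\kappa$. A set $A\subseteq 2^B$ is \emph{$\kappa$-testable} if there are a set of variables $B'\supseteq B$ with $|B'|\le\kappa$ and a family of at most $\kappa$ tests over $B'$, each of size at most $\kappa$, such that
\begin{enumerate}[(a)]
\item every $x\in A$ has an extension to $B'$ which passes all the tests;
\item if $x\notin A$ then every extension of $x$ to $B'$ fails at least one test.
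\end{enumerate}
\end{definition}

\begin{remark}\label{closure}
The $\kappa$-testable sets are closed under adding unused variables and under projections. They are also closed under intersections of at most $\kappa$ sets: one takes the union of the families of tests, after making their auxiliary variables disjoint.
\end{remark}

\subsection{The poset of a family of tests}\label{poset}

Let $(Y_k,\Gamma_k)_{k\in K}$ be a family of tests over a non-empty set $B$. We suppose that the $Y_k$ are pairwise disjoint and that their union is infinite. Consider the following three infinite sets, regarded as pairwise disjoint:
\begin{align*}
X&=\textstyle\bigsqcup_{k\in K}Y_k\ \sqcup\ \{\infty_X\},\\
D&=(B\times\omega)\ \sqcup\ \{b,\neg b\mid b\in B\}\ \sqcup\ \{\infty_D\},\\
I&=K\ \sqcup\ (B\times\omega)\ \sqcup\ \textstyle\bigsqcup_{k\in K}\Gamma_k\ \sqcup\ \{\infty_I\}.
\end{align*}
For $b\in B$ and $m<\omega$, put $D_{b,m}=\{(b,n)\mid n\ge m\}\cup\{b,\neg b\}\subseteq D$. To each $i\in I$ we attach a subset $T_i$ of $D\times X$. We put
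\[
T_k=D\times Y_k,\qquad T_{(b,m)}=D_{b,m}\times X,\qquad T_{\infty_I}=D\times X,
\]
and, for a condition $\gamma=(\ell,p,(p_n))$ whose literal $\ell$ is $b$ or $\neg b$,
\[
T_\gamma=\{((b,n),p_n)\mid n<\omega\}\ \cup\ \{(\ell,p)\}\ \cup\ (\{\neg\ell\}\times X).
\]
Let $T=\{(i,d,y)\in I\times D\times X\mid (d,y)\in T_i\}$ and $M=I\sqcup D\sqcup X$.

The poset $P$ has $M$ as its set of maximal elements. Its other elements are all minimal, and are the following:
\begin{enumerate}[(a)]
\item the triples in $T$, each of which lies below exactly its three coordinates;
\item six \emph{guards}, two for each of the sets $I$, $D$, $X$, each of which lies below exactly the elements of the corresponding set.
\end{enumerate}
The poset $P^+$ is obtained from $P$ by adding one more minimal element $r$, which lies below exactly the elements of $M$. Both posets have dimension one.

\begin{theorem}\label{coding}
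With the above notation:
\begin{enumerate}[(i)]
\item if some assignment passes all the tests then $P$ and $P^+$ are Esakia representable;
\item if $P$ is spectral then some assignment fails none of the tests;
\item $P^+$ is always spectral;
\item if $P^+$ is Esakia representable then $P$ is spectral.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $x$ passes all the tests, and give each $Y_k$ a topology which witnesses this. Topologize $D_{b,0}$ so that $((b,n))_n$ converges to whichever of $b,\neg b$ is true under $x$, all the other points being isolated. Let $X$ be the one-point compactification of the sum of the $Y_k$, let $D$ be that of the sum of the $D_{b,0}$, and let $I$ be that of the discrete space $I\setminus\{\infty_I\}$.

Each $T_i$ is closed in $D\times X$. This needs checking only for a condition $\gamma=(\ell,p,(p_n))$. If $\ell$ is true then the sequence $((b,n),p_n)$ converges to $(\ell,p)$. If $\ell$ is false then all its cluster points lie in $\{\neg\ell\}\times X$. In both cases $T_\gamma$ is closed. Since every $i\ne\infty_I$ is isolated and $T_{\infty_I}=D\times X$, it follows that $T$ is closed in $I\times D\times X$.

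Topologize $P$ and $P^+$ as the sums of the Stone spaces $I,D,X,T$ and finitely many isolated points. If $U$ is open then $\down U$ is the union of $U$, the inverse images of $U$ under the three projections defined on $T$, and some isolated points; so it is open.

It remains to separate $p$ from $q$ when $p\not\le q$. If $p$ is a guard or $r$ then $\up p$ is clopen. If $p\in M$, any clopen subset of $M$ containing $p$ and omitting $q$ will do. If $p\in T$, choose a clopen set $U\subseteq M$ which contains the three coordinates of $p$ and omits $q$. Then choose a clopen neighbourhood $V\subseteq T$ of $p$ which omits $q$ and whose elements have all their coordinates in $U$. The set $U\cup V$ is a clopen upper set as required.

(ii) Fix a Priestley topology on $P$. Each of $I,D,X$ is the set of common upper bounds of its two guards, and hence is closed. The set of triples in $I\times D\times X$ whose coordinates have a common lower bound is a projection of a closed subset of the compact space $P\times I\times D\times X$, so it is closed. This set is exactly $T$. Thus every $T_i$ is closed in $D\times X$. In particular each $Y_k$ is a Stone space in the induced topology, and each $D_{b,m}$ is closed.

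For each $b\in B$, choose a cluster point of the sequence $((b,n))_n$ in $D$. It belongs to $\bigcap_m D_{b,m}=\{b,\neg b\}$. Let $x$ be the assignment which makes the chosen literals true.

Let $\gamma=(\ell,p,(p_n))$ be active under $x$, and let $b$ be the variable of $\ell$. The closure $F$ of $\{((b,n),p_n)\mid n<\omega\}$ is a compact subset of $T_\gamma$. Its projection to $D$ is closed, so it contains $\ell$. The only point of $T_\gamma$ with first coordinate $\ell$ is $(\ell,p)$. Hence $(\ell,p)\in F$, and $p$ lies in the closure of $\{p_n\mid n<\omega\}$. So $x$ fails none of the tests.

(iii) Give $I,D,X$ arbitrary Stone topologies, let $T\cup\{r\}$ be the one-point compactification of the discrete space $T$, and take the sum of these spaces and six isolated guards. Suppose that $p\not\le q$. If $p=r$ then $q$ is minimal and isolated, so $P^+\setminus\{q\}$ is a clopen upper set. If $p\ne r$ then $\up p\cap M$ is closed and omits $q$, so it is contained in a clopen set $U\subseteq M$ which omits $q$. Since $p$ either belongs to $U$ or is isolated, $U\cup\{p\}$ is a clopen upper set.

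(iv) In an Esakia space, the set $O$ of points $p$ with $|\up p|\ge5$ is open. Indeed, if $U_1,\dots,U_5$ are disjoint open sets which meet $\up p$ then $p\in\bigcap_j\down U_j\subseteq O$. In $P^+$, the set $O$ consists of $r$ and the six guards. It is finite and open, so $r$ is isolated. Thus $P$ is closed in $P^+$, and the induced topology is a Priestley topology.
\end{proof}

\section{Tests built from trees}\label{trees}

We now show that tests can detect branches in trees, and deduce that they can express all $\Sigma^1_2$ sets.

\subsection{Detecting branches}

By a \emph{tree} we mean a poset with a least element in which every principal lower set is well-ordered. All the topologies that we need are supplied by the following known fact (cf.\ \cite{Le,Ny}), which is proved in the appendix.

\begin{lemma}\label{wedge}
Let $Y$ be a tree in which every chain has a supremum. Then $Y$ has a Stone topology with the following property: if $s_0,s_1,\dots$ are distinct immediate successors of $p$, and $p_n$ lies above or is equal to $s_n$ for each $n$, then $(p_n)$ converges to $p$.
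\end{lemma}

The next two lemmas treat countable and uncountable cofinality respectively. Their counting arguments are modelled on the proof of the \v Cech--Posp\'\i\v sil theorem \cite[3.12.11]{En}. The countable case uses the classical connection between ill-founded trees and perfect sets (cf.\ \cite[27.5]{Ke}).

\begin{lemma}\label{short}
Let $\mu=2^{<\mu}$ be a cardinal of cofinality $\omega$. Let $C=(C_n)_{n<\omega}$ be a sequence of non-empty sets of cardinality at most $\mu$, and let a literal $\ell_t$ be given for each non-empty $t\in\Seq(C)$. There is a test of size at most $\mu$ such that an assignment
\begin{enumerate}[(i)]
\item fails it if, for some branch $f$, all the literals $\ell_{f|n}$ with $n\ge1$ are true;
\item passes it if, for every branch $f$, the literal $\ell_{f|n}$ is false for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu=\aleph_0$, let $\lambda_n=\omega$ and let $\Xi_n$ consist of the identity map of $\omega$ alone. If $\mu>\aleph_0$, choose infinite cardinals $\lambda_0<\lambda_1<\cdots$ with supremum $\mu$, and let $\Xi_n$ be the set of all injections $\omega\to\lambda_n$; then $|\Xi_n|\le2^{\lambda_n}\le\mu$.

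Put $Y=\Seq((C_n\times\lambda_n)_{n<\omega})$, and for $\nu\in Y$ let $\bar\nu\in\Seq(C)$ be its sequence of first coordinates. For each $\nu$ of length $n$, each $c\in C_n$ and each $\xi\in\Xi_n$, we impose the condition
\[
\bigl(\ell_{\bar\nu\conc c},\ \nu,\ (\nu\conc(c,\xi(i)))_{i<\omega}\bigr).
\]
This defines a test of size at most $\mu$.

(i) Suppose that all the literals along $f$ are true, and that some Stone topology on $Y$ witnesses that the assignment does not fail. Let $Z$ be the set of $\nu\in Y$ such that $\bar\nu$ is an initial segment of $f$. Call the one-term extensions of $\nu\in Z$ which lie in $Z$ its \emph{children}.

If $\mu=\aleph_0$ then each $\nu\in Z$ is in the closure of the set of its children. So the closure of $Z$ is a non-empty countable compact Hausdorff space without isolated points, contrary to the Baire category theorem.

Suppose that $\mu>\aleph_0$. Every neighbourhood of $\nu\in Z$ contains all but finitely many children of $\nu$, since otherwise an injective sequence of children would avoid it. For $e\in\prod_{m<n}\lambda_m$ we define recursively a set $K_e$, which is an intersection of fewer than $\lambda_n$ clopen sets and contains an element of $Z$ of length $n$. Put $K_\emptyset=Y$. If $K_e$ contains $\nu\in Z$ of length $n$ then it omits fewer than $\lambda_n$ children of $\nu$, so it contains distinct children $\nu_\eta$ for $\eta<\lambda_n$. For each pair of these choose a clopen set separating them. Let $K_{e\conc\eta}$ be the intersection of $K_e$ with all those chosen sets and complements of chosen sets which contain $\nu_\eta$. These are pairwise disjoint subsets of $K_e$, and each is an intersection of at most $\lambda_n<\lambda_{n+1}$ clopen sets.

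By compactness, the sets $\bigcap_nK_{g|n}$ for $g\in\prod_n\lambda_n$ are non-empty, and they are pairwise disjoint. By K\"onig's inequality, $|Y|\ge\prod_n\lambda_n>\mu$, a contradiction.

(ii) Define the \emph{parent} of $\nu\conc(c,\eta)$ to be $\nu$ if $\ell_{\bar\nu\conc c}$ is true, and the empty sequence otherwise. Order $Y$ by putting $\rho\sqsubseteq\sigma$ when $\rho$ is obtained from $\sigma$ by taking parents zero or more times. This makes $Y$ a tree. An infinite chain would give non-empty sequences $\nu_0,\nu_1,\dots$, each the parent of the next. The union of the $\bar\nu_j$ would then be a branch along which all but finitely many literals are true. So all chains are finite, and Lemma \ref{wedge} applies. The terms of the sequence in an active condition at $\nu$ are distinct immediate successors of $\nu$, and therefore converge to $\nu$.
\end{proof}

\begin{lemma}\label{long}
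Let $\mu=2^{<\mu}$ be a cardinal of uncountable cofinality, and let $C=(C_\alpha)_{\alpha<\mu}$ be a sequence of non-empty sets with $|\Seq(C)|\le\mu$. Take a variable $y_t$ for each $t\in\Seq(C)$. There is a test of size at most $\mu$ such that an assignment, with $S=\{t\mid y_t\text{ is true}\}$,
\begin{enumerate}[(i)]
\item fails it if $S$ has a branch;
\item passes it if $S$ is closed under initial segments and has no branch.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=\Seq((C_\alpha\times\omega)_{\alpha<\mu})$, and define $\bar\nu$ as before. Over each $t\in\Seq(C)$ of length $\beta$ there lie at most $2^{|\beta|+\aleph_0}\le\mu$ elements of $Y$, so $|Y|\le\mu$. Let $Y(\nu)$ be the set of all extensions of $\nu$ in $Y$, including $\nu$. If $\nu$ has length $\beta$ and $i<\omega$, put
\[
Y(\nu,i)=\bigcup_{c\in C_\beta}Y(\nu\conc(c,i)).
\]
We impose all the conditions $(y_{\bar\nu},\nu,(p_n)_{n<\omega})$ such that $p_n\in Y(\nu,i_n)$ for some $i_0<i_1<\cdots$. Every countable subset of $\mu$ is bounded and $2^{<\mu}=\mu$, so $\mu^{\aleph_0}=\mu$. Hence the test has size at most $\mu$.

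(i) Let $f$ be a branch of $S$, and suppose that some Stone topology on $Y$ witnesses that the assignment does not fail. Let $Z$ be the set of $\nu$ such that $\bar\nu$ is an initial segment of $f$. Every neighbourhood of $\nu\in Z$ contains $Y(\nu,i)$ for all but finitely many $i$, since otherwise the sequence of an active condition at $\nu$ would avoid it. In particular, it contains $Y(\rho)$ for some one-term extension $\rho\in Z$ of $\nu$.

Given $\nu\in Z$, apply this to disjoint clopen neighbourhoods of two distinct one-term extensions of $\nu$ in $Z$. We obtain two-term extensions $\rho_0,\rho_1\in Z$ of $\nu$ such that $Y(\rho_0)$ and $Y(\rho_1)$ have disjoint closures. We can therefore define $\nu_s\in Z$ for all binary sequences $s$ of length less than $\mu$: we start from the empty sequence, let $\nu_{s\conc0}$ and $\nu_{s\conc1}$ be two such extensions of $\nu_s$, and take unions at limit stages. If $s$ has length $\beta$ then $\nu_s$ has length $2\cdot\beta<\mu$, so the recursion is well defined.

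By compactness, the sets $\bigcap_{\beta<\mu}\overline{Y(\nu_{g|\beta})}$ for $g\in2^\mu$ are non-empty, and they are pairwise disjoint. This contradicts $|Y|\le\mu$.

(ii) Let $Y'$ be the set of $\nu\in Y$ such that every proper initial segment of $\bar\nu$ belongs to $S$. Put $\rho\sqsubseteq\sigma$ if either $\rho=\sigma$, or $\rho\in Y'$ and $\rho$ is an initial segment of $\sigma$. This makes $Y$ a tree in which the elements outside $Y'$ are maximal.

A chain which is not contained in $Y'$ has a greatest element. The union of a chain contained in $Y'$ has length less than $\mu$, because $S$ has no branch; it belongs to $Y'$ and is the supremum of the chain. So Lemma \ref{wedge} applies. If $(y_{\bar\nu},\nu,(p_n))$ is active then $\bar\nu\in S$, so $\nu$ and all its one-term extensions belong to $Y'$. The $p_n$ therefore lie above or are equal to distinct immediate successors of $\nu$, and they converge to $\nu$.
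\end{proof}

\subsection{Infinite clauses}

A condition refers to a single literal, whereas we shall have to inspect arbitrarily long initial segments of an assignment. The following proposition makes this possible.

\begin{proposition}\label{clauses}
Let $\kappa=2^{<\kappa}$ be infinite and $|B|\le\kappa$. Given at most $\kappa$ clauses over $B$, each of cardinality less than $\kappa$, the set of assignments which satisfy all of them is $\kappa$-testable.
\end{proposition}

\begin{proof}
By Remark \ref{closure}, it suffices to consider one clause $\{\ell_\alpha\mid\alpha<\mu\}$. We argue by induction on the cardinal $\mu<\kappa$, distinguishing three cases.

\emph{The cardinal $\mu$ is finite or $\aleph_0$.} Apply Lemma \ref{short} with the cardinal $\aleph_0$ and with singletons $C_n$, so that there is exactly one branch. Along it list the literals $\neg\ell_\alpha$, each infinitely often. An assignment passes the resulting countable test if it satisfies the clause, and fails it otherwise.

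\emph{The cardinal $\mu$ is uncountable and every $\mu$-complete ultrafilter on $\mu$ is principal.} Take a new variable $u_E$ for each $E\subseteq\mu$. The statement that $\{E\mid u_E\text{ is true}\}$ is a $\mu$-complete ultrafilter is a conjunction of at most $2^\mu\le\kappa$ clauses, each of cardinality less than $\mu$. Add the clauses $\neg u_{\{\alpha\}}\vee\ell_\alpha$ for $\alpha<\mu$. By the induction hypothesis and Remark \ref{closure}, the set of solutions of all these clauses is $\kappa$-testable. Its projection to $2^B$ is the set of solutions of the given clause.

\emph{The cardinal $\mu$ is measurable.} This is the only remaining case. Here $\mu$ is strongly inaccessible \cite[Lemma 10.4]{Je}, so Lemma \ref{long} applies to $\mu$ with singletons $C_\alpha$. It gives a test in new variables $y_\beta$, for $\beta<\mu$. Add to it the tests provided by the induction hypothesis for the clauses
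\[
y_\beta\vee\bigvee_{\alpha<\beta}\ell_\alpha\qquad(\beta<\mu).
\]
Suppose that all the $\ell_\alpha$ are false. In any extension of the assignment, either one of the displayed clauses is false or all the $y_\beta$ are true; in both cases some test is failed. If instead $\ell_\gamma$ is true, make $y_\beta$ true exactly for $\beta\le\gamma$. The displayed clauses then hold and the test of Lemma \ref{long} is passed, so some extension passes all the tests.
\end{proof}

\subsection{Expressing $\Sigma^1_2$ sets}

We shall use an infinitary version of the usual conversion of formulas to clauses. Its proof is in the appendix.

\begin{lemma}\label{normal}
Let $\kappa$ be infinite and $\varphi$ be a $\kappa$-formula. There is a sequence $C=(C_\alpha)_{\alpha<\kappa}$ of clauses, in the variables of $\varphi$ and at most $\kappa$ new ones, such that an assignment satisfies $\varphi$ if and only if it extends to one satisfying every $C_\alpha$. If $2^{<\kappa}=\kappa$ then $C$ can be chosen with $|\Seq(C)|\le\kappa$.
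\end{lemma}

\begin{theorem}\label{testable}
If $\kappa=2^{<\kappa}$ is infinite and $|B|\le\kappa$ then every $\Sigma^1_2$ subset of $2^B$ is $\kappa$-testable.
\end{theorem}

\begin{proof}
Since $\kappa$-testable sets are closed under projections, it suffices to treat a $\Pi^1_1$ set $A\subseteq2^B$. By Lemma \ref{normal}, there is a sequence $C=(C_\alpha)_{\alpha<\kappa}$ of clauses over a larger set of variables, with $|\Seq(C)|\le\kappa$, such that $x\notin A$ if and only if $x$ extends to an assignment satisfying every $C_\alpha$.

An element $t$ of $\Seq(C)$ selects one literal from each clause in an initial segment of $C$. Call $t$ \emph{consistent} if it does not select two opposite literals, and let $L(t)$ be the set of selected literals whose variables lie in $B$. For $x\in 2^B$, let $S_x$ be the set of consistent $t$ such that all the literals in $L(t)$ are true under $x$. This set is closed under initial segments. Moreover
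\[
x\notin A\iff S_x\text{ has a branch}.
\]
Indeed, an extension of $x$ satisfying the clauses gives a branch by selecting a true literal from each clause. Conversely, the literals selected by a branch of $S_x$ can all be made true by an extension of $x$.

Take new variables $y_t$ for $t\in\Seq(C)$. There is a test $\tau$ of size at most $\kappa$ with properties (i) and (ii) of Lemma \ref{long}. If $\cf\,\kappa>\omega$, this is that lemma. If $\cf\,\kappa=\omega$, choose ordinals $0=\beta_0<\beta_1<\cdots$ cofinal in $\kappa$ and put $C'_n=\prod_{\beta_n\le\alpha<\beta_{n+1}}C_\alpha$. Identify $\Seq(C')$ with the set of $t\in\Seq(C)$ whose length is one of the $\beta_n$, and apply Lemma \ref{short} to $C'$ with $\ell_t=y_t$. Property (i) is immediate. Property (ii) holds because, if $S$ is closed under initial segments and has no branch, then every branch of $C$ eventually stays outside $S$.

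Add to $\tau$ the tests given by Proposition \ref{clauses} for the clauses
\[
y_t\vee\bigvee_{\ell\in L(t)}\neg\ell\qquad(t\in\Seq(C)\text{ consistent}).
\]
There are at most $\kappa$ of them, each of cardinality less than $\kappa$. Together they say that $y_t$ is true for every $t\in S_x$.

If $x\in A$, make $y_t$ true exactly for $t\in S_x$. The displayed clauses hold and $\tau$ is passed, so some extension of $x$ passes all the tests. If $x\notin A$, consider any extension of $x$. Either it violates a displayed clause, and then fails one of the added tests, or it makes $y_t$ true along a branch of $S_x$, and then fails $\tau$.
\end{proof}

\section{The complexity of representability}\label{complexity}

\subsection{The completeness theorem}

Putting together the results of the last two sections, we obtain our main theorem.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal such that $2^{<\kappa}=\kappa$, and let $A\subseteq2^\kappa$ be a $\Sigma^1_2$ set. There are coordinatewise maps $a\mapsto P_a$ and $a\mapsto P^+_a$, from $2^\kappa$ to the partial orders of dimension one on $\kappa$, such that
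\begin{enumerate}[(i)]
\item if $a\in A$ then $P_a$ and $P_a^+$ are Esakia representable;
\item if $a\notin A$ then $P_a$ is not spectral, and $P^+_a$ is spectral but not Esakia representable.
\end{enumerate}
In particular, the spectral orders on $\kappa$ and the Esakia representable orders on $\kappa$ both form complete $\Sigma^1_2$ sets.
\end{theorem}

\begin{proof}
Write $b_\alpha$, for $\alpha<\kappa$, for the variables corresponding to the coordinates of $2^\kappa$. By Theorem \ref{testable}, we may fix a family of tests witnessing that $A$ is $\kappa$-testable. We include in it a test with $\kappa$ points and no conditions, which every assignment passes.

Given $a\in2^\kappa$, add for each $\alpha<\kappa$ a test on a two-element set $\{p_\alpha,q_\alpha\}$ with the single condition
\[
\gamma_\alpha=(\ell_\alpha,\ p_\alpha,\ (q_\alpha,q_\alpha,\dots)),
\]
where $\ell_\alpha$ is whichever of $b_\alpha,\neg b_\alpha$ is false under $a$. An assignment passes this test if it agrees with $a$ at $b_\alpha$, and fails it otherwise. Hence, if $a\in A$ then some assignment passes all the tests of the enlarged family, while if $a\notin A$ then every assignment fails one of them.

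Let $P_a$ and $P_a^+$ be the posets associated with the enlarged family in section \ref{poset}. They have cardinality $\kappa$, and (i) and (ii) follow from Theorem \ref{coding}.

It remains to examine the dependence on $a$. If we name the element $\gamma_\alpha$ of $I$ by its index $\alpha$, then $I$, $D$ and $X$ do not depend on $a$. Among the sets $T_i$, only the $T_{\gamma_\alpha}$ do. The two possible values of $T_{\gamma_\alpha}$ correspond to each other under the exchange of the points $b_\alpha$ and $\neg b_\alpha$ of $D$. Identifying them by this bijection, we realize all the $P_a$ on one fixed set, and likewise all the $P_a^+$. The only comparisons which then vary are those between a triple with first coordinate $\gamma_\alpha$ and one of $b_\alpha,\neg b_\alpha$, and these depend only on $a(\alpha)$. Transporting the orders along fixed bijections with $\kappa$ gives coordinatewise maps.

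The last assertion follows from (i), (ii) and Proposition \ref{upper}.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item The dimension cannot be lowered. Every set carries a Stone topology, so every antichain is Esakia representable.
\item The posets $P_a$ are very sparse: with six exceptions, every element lies below at most three others.
\item Hochster \cite{Ho} constructs a ring from a spectral space. By contrast, no Borel procedure constructs a Priestley topology from a countable spectral poset. More precisely, no Borel map sends each order on $\omega$ to a relation $R$ which lists an algebra as in Proposition \ref{upper} whenever one exists. Such a map would make the set of spectral orders on $\omega$ coanalytic.
\end{enumerate}
\end{remarks}

\subsection{The absence of simpler characterizations}

By an \emph{infinitary $\Pi^1_2$ sentence} we mean a sentence
\[
\forall(R_i)_{i<\alpha}\ \exists(S_j)_{j<\beta}\ \varphi,
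\]
where, for some uncountable regular cardinal $\lambda$, we have $\alpha,\beta<\lambda$, the $R_i$ and $S_j$ are relation variables of arities less than $\lambda$, and $\varphi$ is an $L_{\lambda\lambda}$-sentence in these symbols and $\le$. Thus $\varphi$ may contain conjunctions, disjunctions and strings of quantifiers of any length less than $\lambda$. Either block of relation variables may be empty.

Sentences of this form express, for instance, Kaplansky's conditions, the requirement that every family of principal upper sets with the finite intersection property should have a common element, and the existence or non-existence of an embedding of a given poset. Any set of them can be combined into one.

The following instance of the diagonal argument is proved in the appendix.

\begin{lemma}\label{hierarchy}
For every infinite cardinal $\kappa$, some $\Sigma^1_2$ subset of $2^\kappa$ is not $\Pi^1_2$.
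\end{lemma}

\begin{corollary}\label{nochar}
\begin{enumerate}[(i)]
\item Every infinitary $\Pi^1_2$ sentence which holds in all Esakia representable posets of dimension one also holds in some non-spectral poset of dimension one.
\item Every such sentence also holds in some spectral poset of dimension one which is not Esakia representable.
\end{enumerate}
In particular, no infinitary $\Pi^1_2$ sentence characterizes the prime spectra of commutative rings, of distributive lattices or of Heyting algebras, or the posets of points of coherent toposes.
\end{corollary}

\begin{proof}
Let $\Phi$ be such a sentence, with $\lambda$ as above, and put $\kappa=\beth_\lambda$. This is a strong limit cardinal of cofinality $\lambda$, so $2^{<\kappa}=\kappa$ and $\kappa^{<\lambda}=\kappa$.

On the underlying set $\kappa$, the relations occurring in $\Phi$ are described by $\kappa$ propositional variables, one for each atomic fact. Each string of quantifiers in the matrix ranges over at most $\kappa$ tuples, and can be replaced by a conjunction or disjunction of that size. By induction, the matrix is equivalent to a $\kappa$-formula. Hence the models of $\Phi$ on $\kappa$ form a $\Pi^1_2$ set.

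Apply Theorem \ref{main} to a $\Sigma^1_2$ set $A$ which is not $\Pi^1_2$. The sets $\{a\mid P_a\models\Phi\}$ and $\{a\mid P^+_a\models\Phi\}$ are $\Pi^1_2$ and contain $A$. Each therefore contains a point outside $A$, and these points give the posets required in (i) and (ii). The last assertion follows by Proposition \ref{forms}.
\end{proof}

\subsection{The role of cardinal arithmetic}

Corollary \ref{nochar} and the countable case of Theorem \ref{main} need no hypothesis beyond ZFC. At $\aleph_1$, where the equation $2^{<\kappa}=\kappa$ is the continuum hypothesis, the situation is different.

\begin{proposition}
\begin{enumerate}[(i)]
\item There is an explicitly defined poset of dimension one and cardinality $\aleph_1$ which is spectral if and only if the continuum hypothesis holds.
\item The set of spectral orders on $\omega_1$ is complete $\Sigma^1_2$ if and only if the continuum hypothesis holds.
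\end{enumerate}
\end{proposition}

\begin{proof}
We use the fact that a non-empty compact Hausdorff space without isolated points has at least $2^{\aleph_0}$ points.

(i) Consider the test over one variable $b$ with $Y=\omega^{<\omega}\sqcup\omega_1$ and with the conditions $(\ell,\nu,(\nu\conc n)_{n<\omega})$ for all $\nu\in\omega^{<\omega}$ and $\ell\in\{b,\neg b\}$. Under the continuum hypothesis we may identify $Y$ with the tree $\omega^{\le\omega}$, fixing the finite sequences, and both assignments pass the test by Lemma \ref{wedge}. Otherwise both fail it, since the closure of $\omega^{<\omega}$ would have no isolated points. By Theorem \ref{coding}, the poset $P$ of this test is as required.

(ii) One direction is Theorem \ref{main}. Suppose that $\aleph_1<2^{\aleph_0}$, so that every Stone space with $\aleph_1$ points is scattered. We claim that, for posets $P$ on $\omega_1$, condition (b) of Proposition \ref{upper} can be replaced by the following:
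\begin{quote}
there are a well-founded relation $\prec$ on $P$ and sets $V_p\in\mathcal B$, for $p\in P$, such that finitely many $V_p$ cover $P$ and, whenever $p\in U\in\mathcal B$, the set $V_p\setminus U$ is covered by finitely many $V_q$ with $q\prec p$.
\end{quote}
If (a) and (b) hold, let $\prec$ compare Cantor--Bendixson ranks, and let $V_p$ be a clopen neighbourhood of $p$ whose other points have smaller rank. Conversely, given an ultrafilter of $\mathcal B$, take a $\prec$-minimal $p$ such that $V_p$ belongs to it. By minimality, every $U\in\mathcal B$ containing $p$ belongs to the ultrafilter, so $p$ lies in all its members.

A relation on $\omega_1$ is well-founded if and only if, for each $\beta<\omega_1$, there is a map $\beta\to\omega_1$ which is strictly increasing for it. All the remaining requirements are expressed by $\aleph_1$-formulas. So the set of spectral orders on $\omega_1$ is $\Sigma^1_1$, and hence $\Pi^1_2$. By Lemma \ref{hierarchy}, it is not complete $\Sigma^1_2$.
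\end{proof}

\section{Conclusions}

The locales and the spaces produced by Stone duality have simple intrinsic descriptions, but recognizing the underlying orders is as hard as any $\Sigma^1_2$ problem. The questions of Gr\"atzer, Kaplansky and Esakia are not formal statements, and our results do not exclude further reformulations of representability. They show that every such reformulation has the full complexity of the search for a compact topology. Three questions remain.

First, one can ask for characterizations within classes which do not contain our posets. Our results say nothing about the spectra of Noetherian rings, or about the Esakia representable forests, whose description is left open in \cite{FM}.

Second, we do not know whether the hypothesis $2^{<\kappa}=\kappa$ is necessary for completeness when $\kappa>\aleph_1$.

Third, the framework of \cite{OC} produces many dualities besides Stone's, and each has its own representability problem. For meet-semilattices with the trivial topology the posets of points are the algebraic lattices, so the problem has a simple answer. For the coherent topology it is complete $\Sigma^1_2$. It would be interesting to know which properties of the Grothendieck topologies account for this difference.

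\section{Appendix}

For the reader's convenience, we prove here the three standard lemmas used above.

\begin{proof}[Proof of Lemma \ref{wedge}]
Write $\sqsubseteq$ for the order of $Y$, and let $N$ be the set of elements which have an immediate predecessor. Define $h\colon Y\to2^N$ by $h(p)=\{s\in N\mid s\sqsubseteq p\}$.

We have $p=\sup h(p)$: otherwise the immediate successor of $\sup h(p)$ in $\down p$ would belong to $h(p)$. So $h$ is injective.

Each $h(p)$ is a chain which is downward closed in $N$. Conversely, let $c$ be such a chain and put $p=\sup c$. If $s\in h(p)\setminus c$ then every element of $c$ lies strictly below $s$. So $p$ lies below or is equal to the immediate predecessor of $s$, which is absurd. Hence $c=h(p)$.

The image of $h$ is thus the set of downward closed chains in $N$, which is closed in $2^N$. This gives $Y$ a Stone topology. Now let $p$ and $(p_n)$ be as in the statement, and let $s\in N$. If $s\sqsubseteq p$ then $s\sqsubseteq p_n$ for all $n$. Otherwise $s\sqsubseteq p_n$ implies $s_n\sqsubseteq s$, which can hold for at most one $n$. So $h(p_n)$ converges to $h(p)$.
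\end{proof}

\begin{proof}[Proof of Lemma \ref{normal}]
If $\kappa$ is singular, first rewrite every disjunction in $\varphi$ as a disjunction of at most $\cf\,\kappa$ disjunctions, each of fewer than $\kappa$ formulas. In all cases $\varphi$ has at most $\kappa$ subformulas.

Take a new variable $z_\psi$ for each subformula $\psi$. Consider the clause $\{z_\varphi\}$ together with the equivalences
\[
z_b\leftrightarrow b,\qquad z_{\neg\psi}\leftrightarrow\neg z_\psi,\qquad z_{\bigvee_i\psi_i}\leftrightarrow\textstyle\bigvee_iz_{\psi_i},
\]
where $b$ ranges over the variables of $\varphi$. These amount to at most $\kappa$ clauses, and an assignment extends to a solution of them exactly when it satisfies $\varphi$. List the clauses as $(C_\alpha)_{\alpha<\kappa}$, each occurring cofinally often.

Suppose that $2^{<\kappa}=\kappa$. If $\kappa$ is regular then $|\Seq(C)|\le\kappa^{<\kappa}=\kappa$. If $\kappa$ is singular then every clause has cardinality less than $\kappa$. Replace $C_\alpha$ by $\{z_\varphi\}$ whenever $|C_\alpha|>|\alpha|+\aleph_0$; every clause still occurs in the list. Now $|\prod_{\alpha<\beta}C_\alpha|\le2^{|\beta|+\aleph_0}\le\kappa$ for each $\beta<\kappa$, so $|\Seq(C)|\le\kappa$.
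\end{proof}

\begin{proof}[Proof of Lemma \ref{hierarchy}]
Let $a,x,y$ range over the assignments to three disjoint copies of $\kappa$, let $L$ be the set of literals in these variables, and fix a bijection $\pi\colon\kappa\times L\to\kappa$. For $c\in2^\kappa$, let $\mathrm{Sat}(c,a,x,y)$ say that for every $\alpha<\kappa$ there is a literal $\ell$ which is true under $(a,x,y)$ and satisfies $c(\pi(\alpha,\ell))=1$. This is a $\kappa$-formula in $c,a,x,y$.

Applying Lemma \ref{normal} to the negation of its matrix, we see that every $\Sigma^1_2$ subset of $2^\kappa$ has the form
\[
A_c=\{a\mid\exists x\,\forall y\ \neg\mathrm{Sat}(c,a,x,y)\}
\]
for some $c$. The set $U=\{a\mid a\in A_a\}$ is $\Sigma^1_2$. If it were $\Pi^1_2$, its complement would be some $A_c$, and $c$ would belong to $U$ if and only if it did not.
\end{proof}

\end{document}
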